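\documentclass[a4paper,leqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ih}{{\hat{\imath}}}
\newcommand{\jh}{{\hat{\jmath}}}
\DeclareMathOperator{\grad}{grad}

\begin{document}
\title[Stability of totally geodesic wave maps]{Totally geodesic wave maps in two space dimensions: mass resonance and stability in the energy space}
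\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study wave maps from $\RR^{1+2}$ which are close to a geodesic composed with a linear function. Duan, Ma and Zhang proved the stability of such maps under small weighted perturbations, assuming local symmetry along the geodesic, a sign condition on the curvature, and non-resonance of the Klein--Gordon masses. We first remove the non-resonance condition: localized perturbations are global, and their transversal components decay at the linear rate, for all masses. For compact targets we then prove global regularity and orbital stability under smooth perturbations which are small only in the energy norm. In the space-like case this requires neither symmetry nor a sign of the curvature, but only the positivity of the index form. A resonant example shows that energy-small perturbations need not decay.
\end{abstract}

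\maketitle

\section{Introduction}

\subsection{Backgrounds and objectives}
Let $(N,h)$ be a Riemannian manifold of dimension $n\geq2$. A wave map $\phi:\RR^{1+2}\to N$ is a solution of the system which reads, in local coordinates,
\begin{equation}\label{WM}
\Box\phi^i=\Gamma^i_{jk}(\phi)\,\del^\alpha\phi^j\del_\alpha\phi^k,\qquad \Box=\del_t^2-\Delta=-\del^\alpha\del_\alpha .
\end{equation}
Every unit speed geodesic $\gamma:\RR\to N$ and every linear function $\ell=a_\alpha x^\alpha\not\equiv0$ give a solution of infinite energy,
\[
\varphi=\gamma\circ\ell .
\]
These are exactly the rank-one totally geodesic maps \cite{DMZ}. We put $\rho=a^\alpha a_\alpha$ and call $\varphi$ \emph{space-like} if $\rho>0$, \emph{time-like} if $\rho<0$.

Abbrescia and Chen \cite{AC} reduced the stability of $\varphi$ to a wave--Klein--Gordon system. They proved it for space forms and compactly supported perturbations, in at least three space dimensions. Dimension two, where quadratic terms are critical, was settled for the same targets and data by Duan and Ma \cite{DM} and by Dong and Wyatt \cite{DW}. The most general result known to us is that of Duan, Ma and Zhang \cite{DMZ}. It allows non-isotropic targets and small data in weighted Sobolev spaces, under three hypotheses on $\gamma$: local symmetry, linear stability and non-resonance.

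Our first objective is to remove non-resonance. The second is to remove, for compact targets, all weights and all smallness of higher derivatives, and in the space-like case the symmetry as well.

\subsection{Notation and main result}
For $\xi\perp\dot\gamma(z)$ let $\kappa_z(\xi,\xi)=h(R(\xi,\dot\gamma)\dot\gamma,\xi)$. A parallel orthonormal frame $e_1=\dot\gamma,e_2,\dots,e_n$ turns $\kappa_z$ into a symmetric matrix. As in \cite{DMZ}, $N$ is \emph{locally symmetric along} $\gamma$ if all the tensors $\nabla^jR$ are parallel along $\gamma$. Then $\kappa$ is constant, and \emph{linear stability} means that $M=-\rho\kappa$ is positive definite. The masses are the square roots of the eigenvalues of $M$. There is a \emph{resonance} if one mass is the sum of two, possibly equal, masses. We need three more notions.

\begin{definition}\label{def}
$\bullet$ $\gamma$ has a \emph{uniform tube} if $\sigma(z,y)=\exp_{\gamma(z)}\big(\sum_{\jh\geq2}y^\jh e_\jh(z)\big)$ is defined on some $\RR\times\{|y|\leq r_0\}$, and the matrix $(h_{ij})$ of $\sigma^*h$ is uniformly positive there and bounded with all its derivatives.

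\noindent$\bullet$ $\gamma$ is \emph{strictly stable} if there is $c_0>0$ such that
\begin{equation}\label{index}
\int_\RR\big(|\xi'|^2-\kappa_z(\xi,\xi)\big)dz\geq 2c_0\int_\RR|\xi|^2dz\qquad\text{for all }\xi\in C_c^\infty(\RR,\RR^{n-1}).
\end{equation}
$\bullet$ $\gamma$ is \emph{Killing stable} if $N$ carries a Killing field $X$ with $X=\dot\gamma$ along $\gamma$ and $\kappa(\xi,\xi)>|\nabla_\xi X|^2$ for all nonzero $\xi\perp\dot\gamma$.
\end{definition}

A uniform tube exists whenever $N$ is compact or $\gamma$ is an orbit of a one-parameter group of isometries. It serves to control Taylor remainders, and it is also implicit in \cite{DMZ}.

\begin{theorem}[Main result, rough version]\label{main}
Let $\varphi=\gamma\circ\ell:\RR^{1+2}\to N$.

\noindent{\rm(A)} Suppose that $\gamma$ has a uniform tube, $N$ is locally symmetric along $\gamma$, and $\varphi$ is linearly stable. Then, with or without resonances, small localized perturbations of $\varphi$ are global, and their transversal components decay like $(1+|t|+|x|)^{-1}$.

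\noindent{\rm(B)} Suppose that $N$ is compact, and that either $\varphi$ is space-like and $\gamma$ is strictly stable, or $\varphi$ is time-like and $\gamma$ is Killing stable. Then every smooth perturbation which is small in $H^1\times L^2$ is global and smooth. It stays small in the energy norm for all time, up to a phase shift along $\gamma$ whose gradient is small in $L^2$.
\end{theorem}

The precise statements are Theorems \ref{thmA} and \ref{thmB}. Part (A) is \cite[Theorem 1.2]{DMZ} without non-resonance, for data which are small in a stronger norm. We have not optimized this norm. Some strengthening is unavoidable, however: with the weights of \cite{DMZ}, decay is false in the resonant case (Proposition \ref{example}).

Part (B) admits all smooth data of the size allowed in \cite{DMZ}, and many more. Its price is the compactness of $N$ and, in the time-like case, a global Killing field. Condition \eqref{index} holds if $\kappa_z$ is uniformly negative, but it also allows $\kappa_z$ to change sign. The geodesic need not be closed or embedded. When $N$ contains no harmonic sphere, global regularity alone follows from Sterbenz and Tataru \cite{ST}, and the new assertion in (B) is the uniform bound. For targets such as $\mathbb S^2$, where singularities do form \cite{KST,RS}, regularity is part of the problem. We do not treat the null case $\rho=0$.

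\subsection{Main difficulties and strategy of proof}
At a resonance the normal form of \cite{DMZ} does not exist. We use instead the variational origin of the quadratic terms. In the Klein--Gordon equations they consist of a gradient, an antisymmetric first order term, and a symmetric correction of the mass matrix. The first two preserve an energy along time-like rays, and the third can be included in the energy norm.

Integration along rays goes back to Klainerman \cite{K85}; see also Lindblad and Soffer \cite{LS}. Kawahara and Sunagawa \cite{KS} used a conserved quantity along rays for two resonant Klein--Gordon equations, with compactly supported data and no wave component. For the wave component we use Katayama's decomposition \cite{Ka}, as in \cite{DM,DW,DMZ}. Our combination of flat slices, Georgiev's estimate \cite{G} and Alinhac's ghost weight \cite{Al} follows Dong \cite{D} and Dong and Ma \cite{DoM}.

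In (B) there is no decay to exploit. We construct a conserved relative energy, show that it is coercive, and apply the small energy theorem of Tao \cite{Tao} and Tataru \cite{Tat} on small cones. In the time-like case we subtract the charge of $X$ from the energy, as in the energy--charge method \cite{GSS,STZ}. In the space-like case we subtract a null Lagrangian built from a Riccati equation, as in Weierstrass' field theory. The main obstacle is that $H^1(\RR^2)\not\subset L^\infty$, so the solution may leave the tube. It can do so only on a set whose measure is of fourth order in the perturbation, and this is negligible against a quadratic energy. Stability up to a variable phase was proved for one-dimensional Klein--Gordon plane waves in \cite{BGR}.

\subsection{Organization of the article}
Part 1 contains the two formulations of the problem and the examples. Part 2 proves (A) and Part 3 proves (B). These two parts are independent.

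\subsection{Convention}
Greek indices run over $0,1,2$ and are raised with the metric $\mathrm{diag}(-1,1,1)$. The indices $i,j,k$ run over $1,\dots,n$, where $1$ refers to $z$, and hatted indices run over $2,\dots,n$. We write $r=|x|$, $\la r\ra=(1+r^2)^{1/2}$ and $\|\cdot\|=\|\cdot\|_{L^2(\RR^2)}$. The constants $c,C>0$, and those in $\lesssim$ and $\simeq$, depend only on $N$, $\gamma$ and $\ell$.

\part{Geometric aspects of the stability problem}

\section{Formulation as a PDE system}

\subsection{Geodesic normal coordinates}
Assume that $\gamma$ has a uniform tube. Along $\lambda\mapsto\sigma(z,\lambda y)$ the fields $\del_1$ and $\lambda\del_\jh$ are Jacobi fields, with initial data $(e_1,0)$ and $(0,e_\jh)$. Differentiating the Jacobi equation at $\lambda=0$ shows that the Taylor coefficients of $h_{ij}(z,\cdot)$ at $y=0$ are universal polynomials in the components of the tensors $\nabla^kR$ in the frame $e_i(z)$. In particular
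\begin{equation}\label{fermi}
h_{ij}=\delta_{ij}+O(|y|^2),\qquad h_{11}=1-\kappa_z(y,y)+O(|y|^3).
\end{equation}
Under local symmetry these coefficients do not depend on $z$. Setting $\bar h_{ij}(y)=h_{ij}(0,y)$, we conclude that every derivative of $h-\bar h$ is $O(|y|^k)$ for all $k$, uniformly in $z$.

\subsection{Key structures of the system}
Assume the hypotheses of Theorem \ref{main}(A), and write
\[
\phi=\sigma(\ell+u,v),\qquad \Ucal=(v,\del v,\del u),\qquad q=2a^\alpha\del_\alpha u+\del^\alpha u\,\del_\alpha u .
\]
We use three types of terms.
\begin{itemize}
\item $\Qcal$ is a finite sum of products $c(\Ucal)\,v^\jh\,\tilde v$, where $c$ is smooth and $\tilde v$ is a component of $(v,\del v)$.
\item $\Ccal$ is such a sum in which each coefficient satisfies $c(0)=0$.
\item $\Rcal$ is a smooth function of $(z,\Ucal)$, evaluated at $z=\ell+u$, all of whose derivatives are $O(|v|^k)$ for all $k$, uniformly for $z\in\RR$ and $|\Ucal|\leq r_0$.
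\end{itemize}

\begin{proposition}\label{structure}
The system \eqref{WM} takes the form
\begin{equation}\label{system}
\begin{aligned}
\Box u&=g:=\Qcal+\Rcal,\\
\Box v+Mv&=f:=q\,\kappa v+f_2+\Ccal+\Rcal,\qquad f_2=-\nabla\Pi(v)+A(v)\,a^\alpha\del_\alpha v,
\end{aligned}
\end{equation}
where $\Pi$ is a cubic form and $A(v)$ is an antisymmetric matrix, linear in $v$. Every solution also satisfies
\begin{equation}\label{div}
\Box u=\del_\alpha F^\alpha+G,\qquad G=\del_\alpha\Rcal^\alpha+\Rcal,
\end{equation}
where $F^\alpha$ is a finite sum of products $c(\Ucal)v^\ih v^\jh$.
\end{proposition}

\begin{proof}
Replacing the Christoffel symbols of $h$ by those of $\bar h$ changes \eqref{WM} by terms $\Rcal$. Write $\bar h_{11}=1-\kappa(y,y)-2\Pi_0(y)+O(|y|^4)$ with $\Pi_0$ cubic. By \eqref{fermi} and $\del_1\bar h=0$, all the $\bar\Gamma^i_{jk}$ are $O(|y|)$, and
\[
\bar\Gamma^1_{11}=O(|y|^3),\qquad
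\bar\Gamma^\ih_{11}=(\kappa y+\nabla\Pi_0)^\ih+O(|y|^3),\qquad
2\bar\Gamma^\ih_{1\jh}=\del_\jh\bar h_{1\ih}-\del_\ih\bar h_{1\jh}+O(|y|^3).
\]
Since $\del^\alpha\phi^1\del_\alpha\phi^1=\rho+q$, we obtain \eqref{system} with $\Pi=-\rho\Pi_0$, and with $A_{\ih\jh}$ the linear part of $2\bar\Gamma^\ih_{1\jh}$. The Euler--Lagrange equation for $\phi^1$ is $\del_\alpha(h_{1j}\del^\alpha\phi^j)=\frac12\del_1h_{jk}\,\del^\alpha\phi^j\del_\alpha\phi^k$. This is \eqref{div} with $F^\alpha=(\bar h_{1j}(v)-\delta_{1j})\del^\alpha\phi^j$.
\end{proof}

\begin{theorem}[Main result, PDE version]\label{thmA}
Under the hypotheses of Theorem \ref{main}{\rm(A)} there is $\vep_0>0$ with the following property. If smooth initial data for \eqref{system} satisfy
\begin{equation}\label{data}
\sum_{|J|\leq18}\|\la x\ra^{20}\del_x^J\Ucal(0)\|\leq\vep\leq\vep_0,
\end{equation}
then the solution is global and smooth, and
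\[
|v|+|\del v|\leq C\vep\la |t|+r\ra^{-1},\qquad |\del u|\leq C\vep\la |t|-r\ra^{-1}\la |t|+r\ra^{-2/5}.
\]
\end{theorem}

\section{Formulation in the energy space}

\subsection{The distance to $\varphi$}
In this section $N$ is compact, without boundary, and isometrically embedded in some $\RR^m$. Let $\Phi=(\phi,\del_t\phi)$ be smooth Cauchy data on $\RR^2$. For a smooth \emph{phase} $\theta:\RR^2\to\RR$ we set
\[
\dd_\theta^2=|\phi-\gamma(\theta)|^2+\sum_\alpha|\del_\alpha\phi-a_\alpha\dot\gamma(\theta)|^2,\qquad
D(\Phi;\theta)^2=\int_{\RR^2}\big(\dd_\theta^2+|\nabla\theta-\nabla\ell|^2\big)dx,
\]
where $\nabla$ is the spatial gradient. We define $D(\Phi)=\inf_\theta D(\Phi;\theta)$. Let $\phi[t]$ denote the data of $\phi$ at time $t$. The choice $\theta=\ell(0,\cdot)$ gives $D(\Phi)\leq\|\Phi-\varphi[0]\|_{H^1\times L^2}$. For data with $\|\Ucal(0)\|_{L^\infty}\leq r_0$, the choice $\theta=\ell+u$ gives $D(\Phi)\lesssim\|\Ucal(0)\|$. A variable phase is natural here, because $\gamma(\ell+u)$ is a wave map for every free wave $u$, and the $L^2$ norm of $u$ is not controlled by its energy.

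\begin{theorem}[Main result, energy version]\label{thmB}
Under the hypotheses of Theorem \ref{main}{\rm(B)} there is $\vep_0>0$ with the following property. For all smooth data with $D(\Phi)\leq\vep_0$ there is a unique smooth wave map $\phi:\RR^{1+2}\to N$ with $\phi[0]=\Phi$, and
\[
\sup_{t\in\RR}D(\phi[t])\leq C\,D(\Phi).
\]
\end{theorem}

\begin{remark}
Suppose that $N$ is real analytic, simply connected, and locally symmetric along $\gamma$. Parallel transport along $\gamma$ then extends to a one-parameter group of isometries \cite[Ch.~VI, \S\S6--7]{KN}. Its generator satisfies $\nabla X=0$ on $\gamma$. So in this case the condition $\kappa>0$ of \cite{DMZ} implies Killing stability.
\end{remark}

\subsection{An adapted phase function}
The geometric hypotheses of Theorem \ref{thmB} give the following lemma. The gradient on $N$ is denoted by $\grad$.

\begin{lemma}\label{phase}
There are $r_1>0$ and a smooth function $\Theta(\theta,p)$ on $\RR\times N$, with bounded first derivatives, such that the following holds. Put $Y=\grad\Theta$ in the space-like case, $Y=X$ in the time-like case, and $\zeta=|p-\gamma(\Theta)|$. If $|p-\gamma(\theta)|<r_1$, then
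\begin{gather*}
\del_\theta\Theta=0,\qquad |\Theta-\theta|+\zeta\lesssim|p-\gamma(\theta)|,\\
|\grad\Theta-\dot\gamma(\Theta)|+|Y-\dot\gamma(\Theta)|\lesssim\zeta,\qquad 1-|Y|^2\simeq\zeta^2 .
\end{gather*}
\end{lemma}

\begin{proof}
By compactness, the inverse function theorem applies to $\sigma$ at $(\theta,0)$ uniformly in $\theta$. For small $r_1$ it gives coordinates $(z,y)$ on $\{p:|p-\gamma(\theta)|<3r_1\}$ with $|z-\theta|+|y|\simeq|p-\gamma(\theta)|$. For fixed $p$ they are locally independent of $\theta$.

In the time-like case put $\Sigma=0$. In the space-like case let $\Sigma(z)$ be the bounded symmetric solution of $\Sigma'+\Sigma^2+\kappa=-c_0I$ given by Lemma \ref{riccati}. Define
\[
\Theta=\theta+\chi\big(|p-\gamma(\theta)|\big)\big(z+\tfrac12\Sigma(z)y\cdot y-\theta\big),
\]
where the smooth cut-off $\chi$ equals $1$ on $[0,r_1]$ and $0$ on $[2r_1,\infty)$. For $|p-\gamma(\theta)|<r_1$ we have $\Theta=z+\frac12\Sigma y\cdot y$, and hence $\zeta\simeq|y|$ if $r_1$ is small. Both $\grad\Theta$ and $Y$ equal $\dot\gamma(z)$ at $y=0$. This proves everything except the last relation.

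In the space-like case \eqref{fermi} gives
\[
|\grad\Theta|^2=1+(\kappa+\Sigma'+\Sigma^2)y\cdot y+O(|y|^3)=1-c_0|y|^2+O(|y|^3).
\]
In the time-like case $\grad\frac12|X|^2=-\nabla_XX$ vanishes on $\gamma$. The Hessian of $\frac12|X|^2$ in a normal direction $\xi$ is $|\nabla_\xi X|^2-\kappa(\xi,\xi)$. It is negative definite, uniformly in $z$ because the flow of $X$ preserves it. So $1-|Y|^2\simeq|y|^2$ in both cases.
\end{proof}

\section{Examples}

\subsection{Small perturbations which do not decay}
In \cite{DMZ} the Klein--Gordon data are measured by the norms in \eqref{weak} below, with $\eta\in(1/2,1)$.

\begin{proposition}\label{example}
There are a compact manifold $N$ and a time-like map $\varphi$, satisfying the hypotheses of both parts of Theorem \ref{main}, with the following property. For each small $\lambda>0$ the system \eqref{system} has a solution with $u=0$, $v\not\equiv0$ and $\del_t|v|^2=0$, such that for all $\eta\in[0,1)$ and all $J$
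\begin{equation}\label{weak}
\|\la x\ra^{\eta+|J|}\del_x^J\Ucal(0)\|\leq C_J\lambda^{1-\eta}.
\end{equation}
\end{proposition}

\begin{proof}
Take $N=\mathbb S^1\times\mathbb T^4$ with $h=(1-2\Lambda(y))dz^2+|dy|^2$, where $\Lambda<1/2$ is smooth and, for $y=(y_1,y_2)\in\mathbb C^2$ near $0$,
\[
\Lambda(y)=\tfrac12|y_1|^2+2|y_2|^2-\mathrm{Re}\,(y_1^2\bar y_2).
\]
Let $\gamma=\{y=0\}$ and $\ell=t$. The Killing field $X=\del_z$ has $\nabla X=0$ on $\gamma$, so $N$ is locally symmetric along $\gamma$. The masses are $1,1,2,2$. For $u=0$ the equations reduce to $\del_t\Lambda(v)=0$ and $\Box v+\nabla\Lambda(v)=0$. With $\nu=\sqrt{1-\lambda^2}$ they are solved by
\[
v=\lambda^2\big(e^{i\nu t}\psi_1(\lambda x),\,e^{2i\nu t}\psi_2(\lambda x)\big),
\]
provided that $\psi_1,\psi_2$ are real and
\[
-\Delta\psi_1+\psi_1=2\psi_1\psi_2,\qquad -\Delta\psi_2+4\psi_2=\psi_1^2 .
\]
This is the ground state system for quadratic Schr\"odinger equations, cf.\ \cite{HOT}. To solve it, minimize $\int(|\nabla\psi_1|^2+\psi_1^2+|\nabla\psi_2|^2+4\psi_2^2)$ over radial pairs with $\int\psi_1^2\psi_2=1$. The minimum is attained because $H^1_{\rm rad}(\RR^2)\subset L^3$ is compact, and a multiple of the minimizer is a solution. By elliptic regularity it is smooth and tends to zero. Outside a large disc we have $\Delta|\psi|^2\geq|\psi|^2$, so $\psi$ and its derivatives decay exponentially. Scaling gives \eqref{weak}.
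\end{proof}

Thus the decay in Theorem \ref{thmA} fails for these weights, and no decay can be added to Theorem \ref{thmB}.

\subsection{The role of the geometric hypotheses}
Without symmetry, the linearized transversal equation is $\Box v=\rho\,\kappa_{\ell}v$. Let $\ell=x^1$. If the left-hand side of \eqref{index} takes a negative value, then $-\Delta-\kappa_{x^1}$ has negative spectrum, and some linearized solutions grow exponentially. So \eqref{index} is necessary for linear stability, up to the borderline case $c_0=0$. Now let $\ell=t$, $n=2$ and $\kappa_z=2+\cos z$. The Fourier modes of $v$ solve Mathieu's equation and grow exponentially for an open set of frequencies. So $\kappa>0$ alone does not give linear stability in the time-like case.

\part{Global stability for localized perturbations}

\section{Linear estimates}
By time reversal we may assume $t\geq0$. We fix $\delta=1/100$ and put $\tau_\pm=\la t\pm r\ra$. Let $Z$ denote any of the fields $\del_\alpha$ and $Z_{\alpha\beta}=x_\alpha\del_\beta-x_\beta\del_\alpha$. Let $\bar Z$ denote any of these or $S=x^\alpha\del_\alpha$. We write $|\psi|_p=\sum_{|I|\leq p}|Z^I\psi|$ and $|\psi|_{-1}=0$. The fields $Z$ commute with $\Box$, and $|\del\psi|_p\simeq\sum_{|I|\leq p}|\del Z^I\psi|\lesssim|\psi|_{p+1}$. Finally, let
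\[
\omega=\big(1+(r-t)_+^2\big)\exp\int_{-\infty}^{r-t}\la\lambda\ra^{-7/5}d\lambda,\qquad\text{so that}\quad \del_r\omega=-\del_t\omega\geq\tau_-^{-7/5}\omega .
\]
The next lemma collects versions of known estimates; see \cite{LM,DoM}.

\begin{lemma}
For smooth functions $\psi$,
\begin{gather}
\tau_-|\del\del\psi|_p\lesssim|\del\psi|_{p+1}+\tau_+|\Box\psi|_p,\qquad
\tau_+|\Box\psi|_p\lesssim\tau_-|\del\psi|_{p+1},\label{hess}\\
\la r\ra^{1/2}\omega^{1/2}|\psi|\lesssim\big\|\omega^{1/2}|\psi|_2\big\|,\label{sob1}\\
\tau_+^{1/2}|\psi|\lesssim\big\||\psi|_2\big\|+\big\|\tau_-|\del\psi|_1\big\|.\label{sob2}
\end{gather}
\end{lemma}

\begin{proof}
Both bounds in \eqref{hess} follow by applying to $Z^I\psi$ the identity
\[
(r^2-t^2)\del_\alpha\del_\beta=x^\nu Z_{\nu\alpha}\del_\beta+x_\alpha Z_{\nu\beta}\del^\nu-x_\alpha x_\beta\Box .
\]
For \eqref{sob1}, use Sobolev's inequality on a disc if $r\leq2$, and otherwise in polar coordinates on an annulus of width one. On these sets $\omega$ is comparable to a constant. The same argument without $\omega$ gives \eqref{sob2} if $r\geq t/2$ or $t\leq1$. In the remaining region apply $\|\tilde\psi\|_{L^\infty}^2\lesssim\|\tilde\psi\|\,\|\nabla^2\tilde\psi\|$ to $\tilde\psi=\chi(r/t)\psi$, with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[3/4,\infty)$. Both $\|\tilde\psi\|$ and $t\|\nabla^2\tilde\psi\|$ are bounded by the right-hand side of \eqref{sob2}.
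\end{proof}

We use Georgiev's estimate \cite{G}, see also \cite[Section 2]{DoM}. If $(\chi_j)_{j\geq0}$ is a dyadic partition of unity on $[0,\infty)$, then
\begin{equation}\label{georgiev}
\tau_+|\psi(t,x)|\lesssim\sum_{j}\sup_{0\leq t'\leq t}\chi_j(t')\big\|(\tau_+|\Box\psi+M\psi|_4)(t')\big\|+\sum_j\big\|\la x\ra\chi_j(r)|\psi|_5(0)\big\|.
\end{equation}
It is stated there for unit mass; the general case follows by diagonalizing $M$ and rescaling. We also use the standard Klainerman inequalities \cite[Ch.~6]{Ho}
\begin{equation}\label{KS}
\tau_+^{1/2}|\psi|\lesssim\sum_{|I|\leq2}\|\bar Z^I\psi\|,\qquad \tau_-|\del\psi|\lesssim\sum_{|I|=1}|\bar Z^I\psi| .
\end{equation}
Finally, Plancherel's theorem and $\int_{|\xi|\leq1}|\xi|^{-2}\sin^2(t|\xi|)d\xi\lesssim\log(2+t)$ give
\begin{equation}\label{L2}
\|\psi(t)\|\lesssim\|\psi(0)\|+\la t\ra^\delta\Big(\|\del_t\psi(0)\|_{L^1\cap L^2}+\int_0^t\|\Box\psi\|_{L^1\cap L^2}\,dt'\Big).
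\end{equation}

\section{Bootstrap argument and first decay estimates}

\subsection{Bootstrap assumptions}
The system \eqref{system} is semilinear. Its local solution propagates the weighted norm in \eqref{data} continuously, and it extends as long as $\|\Ucal\|_{L^\infty}\leq r_0/2$. Expressing time derivatives by the equations, we get
\begin{equation}\label{init}
\|\la x\ra^{20}\del_{t,x}^J\Ucal(0)\|\lesssim\vep\quad(|J|\leq18),\qquad\text{hence}\quad\big\|\la x\ra^2|\Ucal|_{18}(0)\big\|\lesssim\vep .
\end{equation}
Put $\vep_1=\vep^{1/2}$ and $E_p(t)=\|\omega^{1/2}|\Ucal|_p\|$. Assume that on $[0,t_1]$
\begin{equation}\label{boot}
E_{18}\leq\vep_1\la t\ra^\delta,\qquad |v|_{10}\leq\vep_1\tau_+^{-1}\la t\ra^\delta,\qquad|\del u|_9\leq\vep_1\tau_-^{-1}\tau_+^{-2/5}.
\end{equation}
We shall prove the same bounds with $C\vep$ in place of $\vep_1$, where $C$ is independent of $t_1$. Note that $|\Ucal|_9\lesssim\vep_1$. We set $E_*=\sup_{[0,t_1]}\la t\ra^{-\delta}E_{18}\leq\vep_1$.

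\subsection{Bounds on the nonlinear terms}

\begin{lemma}
For $|I|\leq p\leq18$,
\begin{align}
|\Rcal|_p&\lesssim\tau_+^{-30}|v|\,|\Ucal|_p,\label{flat}\\
|F|_p+|g|_p+|Z^If-q\kappa Z^Iv|&\lesssim(|v|+|\del v|)|\Ucal|_p+|v|_{10}|\Ucal|_{p-1}+|\del u|_9|v|_{p-1},\label{nonlin}\\
|\del u|_9|v|_{p-1}&\lesssim\vep_1\tau_+^{-5/4}|\Ucal|_p .\label{mixed}
\end{align}
\end{lemma}

\begin{proof}
In each term given by the product and chain rules, at most one factor carries more than nine vector fields. For $|J|\geq1$ we have $|Z^J(\ell+u)|\lesssim\tau_+(1+|\Ucal|_{|J|-1})$. Hence $|\Rcal|_p\lesssim|v|^{98}\tau_+^{18}(1+|\Ucal|_p)$. Since $|v|\leq\tau_+^{-1/2}$ and $|v|\leq|\Ucal|_p$, this gives \eqref{flat}.

Next consider a term $\Qcal$; this covers $F$, $f_2$ and $\Ccal$. After differentiation, single out a factor of highest order. At least one of the two Klein--Gordon factors is a different factor. If the highest order is $p$, that Klein--Gordon factor is undifferentiated, and the product is $O((|v|+|\del v|)|\Ucal|_p)$. Otherwise the product is $O(|v|_{10}|\Ucal|_{p-1})$.

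The commutator $Z^I(qv)-qZ^Iv$ is a sum of terms $Z^{I_1}q\,Z^{I_2}v$ with $|I_1|\geq1$. If $|I_1|\leq9$, such a term is $O(|\del u|_9|v|_{p-1})$. If $|I_1|>9$, it is $O(|v||\Ucal|_p+|v|_{10}|\Ucal|_{p-1})$. This proves \eqref{nonlin}.

Finally, $Mv=f-\Box v$. By \eqref{hess} and \eqref{nonlin},
\[
|v|_{p-1}\lesssim\tau_-\tau_+^{-1}|\del v|_p+\vep_1|v|_{p-1}+|v|_{10}|\Ucal|_{p-1}.
\]
Absorbing the middle term, we get $|v|_{p-1}\lesssim\tau_-\tau_+^{-1+\delta}|\Ucal|_p$. Together with \eqref{boot} this gives \eqref{mixed}.
\end{proof}

\subsection{Almost sharp decay}

\begin{proposition}
On $[0,t_1]$,
\begin{align}
|v|_{13}&\lesssim\vep\tau_+^{-1+2\delta},\label{v13}\\
|\del u|_{12}&\lesssim\vep\tau_-^{-1}\tau_+^{-2/5},\label{u12}\\
|v|_{11}&\lesssim\vep\tau_-\tau_+^{-2+2\delta}.\label{v11}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{boot}, \eqref{nonlin} and \eqref{mixed},
\begin{equation}\label{source}
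\big\|\tau_+|f|_{17}\big\|+\big\|\tau_+|F|_{18}\big\|\lesssim\vep_1\la t\ra^\delta E_{18}\leq\vep\la t\ra^{2\delta}.
\end{equation}
We apply \eqref{georgiev} to $Z^Iv$ for $|I|\leq13$. The first sum is $O(\vep\la t\ra^{2\delta})$ and the second is $O(\vep)$ by \eqref{init}. This proves \eqref{v13}.

For \eqref{u12}, let $\Box W^\alpha=F^\alpha$ with zero Cauchy data, and put $u^\flat=u-\del_\alpha W^\alpha$. Then $\Box u^\flat=G$ by \eqref{div}. At $t=0$ the derivatives of $W$ of order $k$ are combinations of derivatives of $F$ of order $k-2$. So all the initial norms used below are $O(\vep)$ by \eqref{init}.

The energy inequality and \eqref{source} give $\||\del W|_{18}\|\lesssim\vep\la t\ra^{2\delta}$. By \eqref{hess} the same bound holds for $\|\tau_-|\del\del W|_{17}\|$. Hence \eqref{sob2} yields $|\del W|_{16}\lesssim\vep\tau_+^{-1/2+2\delta}$. Moreover, by \eqref{v13} and \eqref{sob1},
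\[
|F|_{12}\lesssim|v|_{12}^2(1+|\Ucal|_{12})\lesssim\vep\tau_+^{-2+5\delta}.
\]
Using \eqref{hess} again, we obtain $|\del\del W|_{12}\lesssim\vep\tau_-^{-1}\tau_+^{-1/2+2\delta}$.

For $|I|\leq15$, \eqref{flat} gives $|\bar Z^IG|\lesssim\tau_+^{-15}|v||\Ucal|_{16}$, so that $\|\bar Z^IG\|_{L^1\cap L^2}\lesssim\vep\la t\ra^{-2}$. Since $[\Box,S]=2\Box$, \eqref{L2} shows that $\|\bar Z^Iu^\flat\|\lesssim\vep\la t\ra^\delta$ for $1\leq|I|\leq15$. By \eqref{KS}, $|\del u^\flat|_{12}\lesssim\vep\tau_-^{-1}\tau_+^{-1/2+\delta}$. This proves \eqref{u12}.

We now know that $|\Ucal|_{12}\lesssim\vep$. Each term of $f-\Rcal$ is at least quadratic and has a factor $v$. With \eqref{flat} this gives $|f|_{11}\lesssim\vep|v|_{11}$. Hence $Mv=f-\Box v$ and \eqref{hess} imply $|v|_{11}\lesssim\tau_-\tau_+^{-1}|v|_{13}$, which gives \eqref{v11}.
\end{proof}

\section{Sharp decay of the Klein--Gordon components}

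\subsection{Objective of this section}
The following estimate replaces the normal form.

\begin{proposition}\label{sharp}
On $[0,t_1]$,
\[
|v|+|\del v|\lesssim(\vep+E_*)\tau_+^{-1},\qquad|v|_{10}\lesssim(\vep+E_*)\tau_+^{-1}\la t\ra^{C\vep}.
\]
\end{proposition}

For $r<t$ put $s=\sqrt{t^2-r^2}$ and $\mu=t/s\geq1$. Let $\Kcal=\{r<t,\ \mu\leq t^{2\delta}\}$.

\subsection{Proof outside $\Kcal$}
If $r-t\geq\tau_+^{3/4}$, then \eqref{sob1} gives $|v|_{11}\lesssim E_*\tau_+^{-5/4+\delta}$. At all other points outside $\Kcal$ we have $\tau_-\lesssim\tau_+^{1-4\delta}$, because $t-r\leq t\mu^{-2}$ for $r<t$. There \eqref{v11} gives $|v|_{11}\lesssim\vep\tau_+^{-1}$.

\subsection{Proof in $\Kcal$}
In $\Kcal$ we have $1\leq s\leq t\simeq\tau_+$ and $\tau_-\simeq t\mu^{-2}$. Fix a time-like ray from the origin, parametrized by $s$, and denote $\del_s=s^{-1}S$ by a prime. Along the ray $\mu$ is constant. The ray enters $\Kcal$ when $t^{2\delta}=\mu$ and then stays in $\Kcal$. For $|I|\leq10$ and $p\leq10$ put
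\[
w_I=\mu t\,Z^Iv,\qquad b_p^2=\sum_{|I|\leq p}\big(|w_I'|^2+w_I\cdot Mw_I\big).
\]
We use the identities
\[
\del_s=\frac st\del_t+\frac{x^1Z_{10}+x^2Z_{20}}{st},\qquad
\del_\alpha=-\frac{x_\alpha}{s}\del_s-\frac{x^\beta Z_{\beta\alpha}}{s^2},\qquad
\Box\psi=\frac{(s\psi)''}{s}+\frac{Z^{\alpha\beta}Z_{\alpha\beta}\psi}{2s^2}.
\]
The first one and \eqref{v11} give
\begin{equation}\label{entry}
b_{10}\lesssim\mu t|v|_{11}\lesssim\vep\mu^{-1}t^{2\delta}.
\end{equation}
In particular $b_{10}\lesssim\vep$ at the entry point. The second identity gives
\begin{equation}\label{deriv}
\mu t\,\del_\alpha Z^Iv=-(x_\alpha/s)\,w_I'+O\big(\mu^3|v|_{|I|+1}\big).
\end{equation}
Since $|x_\alpha/s|\leq\mu$, it follows from \eqref{v13} that
\begin{equation}\label{recover}
|v|_p\lesssim(\mu t)^{-1}b_p,\qquad|\del v|_p\lesssim t^{-1}b_p+\vep t^{-2+6\delta}.
\end{equation}
By \eqref{flat} and \eqref{v13}--\eqref{v11},
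\[
|f-f_2|_{10}\lesssim|\del u|_{10}|v|_{11}+|v|_{11}^3+\vep t^{-30}\lesssim\vep t^{-12/5+2\delta},\qquad \mu ts^{-2}|v|_{12}\lesssim\vep t^{-2+8\delta}.
\]
As $\mu t\leq t^{1+2\delta}$, the third identity yields
\begin{equation}\label{ode}
w_I''+Mw_I=\mu t\,Z^If_2+O(\vep t^{-5/4}),\qquad|I|\leq10 .
\end{equation}

Consider first $w=\mu tv$. By \eqref{deriv} and \eqref{ode},
\[
w''+Mw+(\mu t)^{-1}\nabla\Pi(w)=-(a^\alpha x_\alpha/s)\,A(v)w'+O(\vep t^{-5/4}).
\]
We multiply by $w'$. The term with $A$ disappears by antisymmetry. Therefore
\[
H=\tfrac12b_0^2+(\mu t)^{-1}\Pi(w)
\]
satisfies, by \eqref{entry},
\[
|H'|\lesssim(st)^{-1}b_0^3+\vep t^{-5/4}b_0\lesssim\vep^2s^{-6/5}.
\]
Also $|(\mu t)^{-1}\Pi(w)|\lesssim\vep^3$ by \eqref{entry}. Integrating from the entry point, we get $b_0\lesssim\vep$. No relation between the masses has been used.

For $1\leq p\leq10$, \eqref{entry}, \eqref{recover} and \eqref{ode} give
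\[
b_p'\leq Cs^{-1}\big(b_0b_p+b_{p-1}^2\big)+C\vep s^{-5/4}.
\]
Gronwall's lemma and induction on $p$ yield $b_p\lesssim\vep s^{C\vep}$. By \eqref{recover}, Proposition \ref{sharp} follows.\qed

\section{Conclusion of the bootstrap}
The term $q\kappa Z^Iv$ was left out of \eqref{nonlin}. We include it in the mass matrix. If $\tilde M(t,x)$ is symmetric, then
\begin{multline*}
\frac d{dt}\int\omega\big(|\del\psi|^2+\psi\cdot\tilde M\psi\big)dx+\int\del_r\omega\,\Big(\big|\nabla\psi+\tfrac xr\del_t\psi\big|^2+\psi\cdot\tilde M\psi\Big)dx\\
=\int\omega\big(2\del_t\psi\cdot(\Box\psi+\tilde M\psi)+\psi\cdot(\del_t\tilde M)\psi\big)dx .
\end{multline*}
We apply this to $Z^Iu$ with $\tilde M=0$, and to $Z^Iv$ with $\tilde M=M-q\kappa\geq M/2$. By \eqref{boot}, $\omega|\del_tq|\lesssim\vep_1\tau_-^{-7/5}\omega\leq\vep_1\del_r\omega$. So the term with $\del_t\tilde M$ is absorbed by the left-hand side. Let $\tilde E_p^2\simeq E_p^2$ be the sum of these energies over $|I|\leq p$, and let $\tilde E_{-1}=0$. From \eqref{nonlin}, \eqref{mixed}, Proposition \ref{sharp} and $E_*\leq\vep_1$ we get
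\[
\frac d{dt}\tilde E_p\leq C\vep_1\la t\ra^{-1}\tilde E_p+C\vep_1\la t\ra^{-1+C\vep}\tilde E_{p-1},\qquad0\leq p\leq18 .
\]
By \eqref{init}, $\tilde E_p(0)\lesssim\vep$. Gronwall's lemma and induction give $E_{18}\lesssim\vep\la t\ra^{C\vep_1}$. Hence $E_*\lesssim\vep$ if $\vep_0$ is small.

Now Proposition \ref{sharp} and \eqref{u12} show that all three bounds \eqref{boot} hold with $C\vep\leq\vep_1/2$ in place of $\vep_1$. By continuity they hold on the whole interval of existence, so the solution is global. The decay estimates are those of Proposition \ref{sharp} and \eqref{u12}. Theorem \ref{thmA} is proved.\qed

\part{Global stability in the energy space}

\section{The relative energy}
From now on we assume the hypotheses of Theorem \ref{thmB}.

\subsection{Admissible phases}
We call a phase $\theta$ \emph{admissible} for $\Phi$ if $D(\Phi;\theta)<\infty$ and $|\nabla\theta-\nabla\ell|\leq1$.

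\begin{lemma}\label{mollify}
If $D(\Phi)<d$ and $d$ is small, there is an admissible phase with $D(\Phi;\theta)+\|\Delta\theta\|\lesssim d$.
\end{lemma}

\begin{proof}
Choose $\theta_0$ with $D(\Phi;\theta_0)<d$, and let $\theta$ be its convolution with a fixed radial mollifier. The mollifier preserves linear functions. So $\|\theta-\theta_0\|$, $\|\nabla\theta-\nabla\ell\|_{L^2\cap L^\infty}$ and $\|\Delta\theta\|$ are all $O(\|\nabla\theta_0-\nabla\ell\|)$. It remains to note that $\gamma$ and $\dot\gamma$ are Lipschitz maps into $\RR^m$.
\end{proof}

\subsection{A conserved current}
We choose a constant future-directed time-like vector $V$. In the space-like case we require $a_\alpha V^\alpha=0$, and in the time-like case we take $V^\alpha=\pm a^\alpha$. For a scalar or vector valued one-form $B$ put
\[
T[B]_\alpha=B_\alpha\cdot B_\beta V^\beta-\tfrac12V_\alpha\,B^\beta\cdot B_\beta .
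\]
Since $V$ is time-like, $T[B]_0\simeq|B|^2$. Let $\phi$ be a wave map, $\theta$ a smooth function of $(t,x)$, and $\vartheta=\Theta(\theta,\phi)$. We put
\[
j_\alpha=\del_\alpha\vartheta\quad\text{(space-like case)},\qquad j_\alpha=X(\phi)\cdot\del_\alpha\phi\quad\text{(time-like case)},
\]
and
\begin{equation}\label{current}
P_\alpha=T[d\phi]_\alpha-(a_\beta V^\beta)j_\alpha-(a_\alpha V^\beta-V_\alpha a^\beta)j_\beta+T[a]_\alpha .
\end{equation}

\begin{lemma}\label{conserv}
We have $\del^\alpha P_\alpha=0$.
\end{lemma}

\begin{proof}
The first term is divergence free because $\Box\phi\perp T_\phi N$, and the last is constant. In the space-like case the second term vanishes, and the third is divergence free by antisymmetry. In the time-like case the third term vanishes, and $\del^\alpha j_\alpha=0$ because $X$ is Killing.
\end{proof}

For Cauchy data $\Phi$ and a phase $\theta$ we define $\vartheta$ and $P$ by the same formulas, with the convention $\del_t\theta=a_0$. Let $\Bcal=\{x:|\phi-\gamma(\theta)|\geq r_1\}$.

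\begin{lemma}
If $\theta$ is admissible, then at every point
\begin{gather}
|P|+|\nabla\vartheta-\nabla\ell|^2\lesssim\dd_\theta^2,\label{upper}\\
c\big(\dd_\vartheta^2+|\nabla\vartheta-\nabla\ell|^2\big)\leq P_0+C\mathbf 1_\Bcal.\label{lower}
\end{gather}
\end{lemma}

\begin{proof}
Outside $\Bcal$ we apply Lemma \ref{phase}. There $j_\alpha=Y\cdot\del_\alpha\phi$ in both cases. With $B_\alpha=\del_\alpha\phi-a_\alpha Y$, formula \eqref{current} becomes
\[
P=T[B]+(1-|Y|^2)\,T[a].
\]
Hence $|P|\lesssim P_0\simeq|B|^2+\zeta^2\simeq\dd_\vartheta^2\lesssim\dd_\theta^2$. Moreover
\[
\del_\alpha\vartheta-a_\alpha=\grad\Theta\cdot\big(\del_\alpha\phi-a_\alpha\dot\gamma(\vartheta)\big)+a_\alpha\big(\grad\Theta-\dot\gamma(\vartheta)\big)\cdot\dot\gamma(\vartheta)=O(\dd_\vartheta).
\]
This proves both bounds outside $\Bcal$.

On $\Bcal$ we have $\dd_\theta^2\simeq1+|d\phi|^2$ and $|j|+|\nabla\vartheta|+\dd_\vartheta\lesssim1+|d\phi|$. Thus $P=T[d\phi]+O(1+|d\phi|)$, and $P_0\geq c|d\phi|^2-C$. Both bounds follow.
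\end{proof}

\subsection{Coercivity}

\begin{proposition}\label{coercive}
There is $d_0>0$ such that, if $D(\Phi)<d_0$, the number $\Ecal(\Phi)=\int_{\RR^2}P_0\,dx$ does not depend on the admissible phase, and $\Ecal(\Phi)\simeq D(\Phi)^2$.
\end{proposition}

\begin{proof}
The integral converges by \eqref{upper}. In the time-like case $P$ does not involve $\theta$. In the space-like case the coefficient of $j_0$ in $P_0$ is $V_0a^0-a_0V^0=0$. So the densities given by two admissible phases differ by $\beta\cdot\nabla\psi$, where $\beta\in\RR^2$ is constant and $\psi$ is the difference of the two functions $\vartheta$. By \eqref{upper}, $\nabla\psi\in L^2$ and $\beta\cdot\nabla\psi\in L^1$.

These two properties force $\int\beta\cdot\nabla\psi=0$, a fact which Mari\c s \cite{Ma} uses to define the momentum for nonlinear Schr\"odinger equations. Indeed, we may assume $\beta=(1,0)$. Then $\widehat{\del_1\psi}$ is continuous and $(\xi_2/\xi_1)\widehat{\del_1\psi}=\widehat{\del_2\psi}\in L^2$. This is possible only if $\widehat{\del_1\psi}(0)=0$.

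Now let $d>D(\Phi)$ be small and take $\theta$ from Lemma \ref{mollify}. By \eqref{upper}, $|\Ecal(\Phi)|\lesssim d^2$. The function $w=\phi-\gamma(\theta)$ satisfies $\|w\|_{H^1}\lesssim d$, so
\[
|\Bcal|\leq r_1^{-4}\|w\|_{L^4}^4\lesssim d^4 .
\]
We integrate \eqref{lower} and use $\vartheta$ as a competitor in the definition of $D$:
\[
cD(\Phi)^2\leq cD(\Phi;\vartheta)^2\leq\Ecal(\Phi)+Cd^4 .
\]
Let $d\downarrow D(\Phi)$. For small $d_0$ the quartic term is absorbed.
\end{proof}

\section{Proof of Theorem \ref{thmB}}

\subsection{A uniform time step}
We use the small energy theorem \cite{Tao,Tat} in its local form; see \cite[Theorem 1.1]{ST} and the sentence which follows it.

\begin{theorem}[Tao, Tataru]\label{small}
For compact $N$ there is $\epsilon_N>0$ with the following property. Smooth data at time $t_0$ with $\int_{|x-x_0|\leq R}|d\phi|^2dx\leq\epsilon_N$ generate a unique smooth wave map in $\{|x-x_0|+|t-t_0|<R/2\}$.
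\end{theorem}

\begin{proposition}\label{step}
There are $d_1,t_*>0$ such that smooth data with $D(\phi[t_0])<d_1$ generate a unique smooth wave map for $|t-t_0|\leq t_*$. On this interval $D(\phi[t])<d_0$ and $\Ecal(\phi[t])=\Ecal(\phi[t_0])$.
\end{proposition}

\begin{proof}
The integral of $|d\phi|^2$ over any disc of radius $R$ is at most $2\pi R^2\sum_\alpha a_\alpha^2+2d_1^2$. Fix $R$ and $d_1$ so small that this is at most $\epsilon_N$. By uniqueness in cones, the solutions given by Theorem \ref{small} glue to a smooth wave map for $|t-t_0|\leq t_*=R/4$.

Take $\theta$ from Lemma \ref{mollify} with $d=d_1$, and extend it in time by $\del_t\theta=a_0$. We compare $\phi$ with $\psi=\gamma(\theta)$, as in Struwe's weak--strong uniqueness argument \cite{St}. Let $\mathrm{II}$ be the second fundamental form of $N\subset\RR^m$. Put $n_\phi=-\mathrm{II}_\phi(\del^\alpha\phi,\del_\alpha\phi)\perp T_\phi N$, and define $n_\psi$ in the same way. Then $\Box\phi=n_\phi$ and, since $\gamma$ is a geodesic, $\Box\psi=n_\psi-\dot\gamma(\theta)\Delta\theta$. So $w=\phi-\psi$ solves
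\[
\Box w=n_\phi-n_\psi+\dot\gamma(\theta)\Delta\theta .
\]
We claim that
\[
|(n_\phi-n_\psi)\cdot\del_tw|\lesssim|w|^2+|dw|^2 .
\]
Note that $d\psi$ is bounded. Where $|dw|\leq1$ we therefore have $|n_\phi-n_\psi|\lesssim|w|+|dw|$. Where $|dw|>1$ we use $n_\phi\cdot\del_tw=-n_\phi\cdot\del_t\psi=O(|dw|^2)$ and $n_\psi\cdot\del_tw=O(|dw|)$. This proves the claim.

Apply the energy inequality for $w$ on $\{|x|+|t-t_0|\leq L\}$, use Gronwall's lemma, and let $L\to\infty$. This gives
\[
\|w(t)\|+\|dw(t)\|\lesssim\|w(t_0)\|+\|dw(t_0)\|+\|\Delta\theta\|\lesssim d_1 .
\]
Since $\nabla\theta$ does not depend on $t$, the phase $\theta(t)$ is admissible for $\phi[t]$, and $D(\phi[t];\theta(t))\lesssim d_1$. This is less than $d_0$ if $d_1$ is small.

By \eqref{upper}, $P$ is bounded in $L^1(\RR^2)$ for $|t-t_0|\leq t_*$. We integrate $\del^\alpha P_\alpha=0$ against a cut-off $\chi(r/L)$ and let $L\to\infty$. It follows that $\int P_0\,dx=\Ecal(\phi[t])$ is constant.
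\end{proof}

\subsection{Conclusion}
By Proposition \ref{coercive} there is $C_0\geq1$ with the following property: if $D(\Phi),D(\Phi')<d_0$ and $\Ecal(\Phi)=\Ecal(\Phi')$, then $D(\Phi')\leq C_0D(\Phi)$. Choose $\vep_0$ with $C_0\vep_0<\min(d_0,d_1)$.

Suppose that the solution is smooth for $|t|\leq kt_*$, and that $\Ecal(\phi[t])=\Ecal(\Phi)$ and $D(\phi[t])\leq C_0D(\Phi)$ there. This is true for $k=0$. Proposition \ref{step} applies at $t_0=\pm kt_*$. It extends the solution to $|t|\leq(k+1)t_*$, with the same value of $\Ecal$ and with $D(\phi[t])<d_0$. Hence $D(\phi[t])\leq C_0D(\Phi)$ on the larger interval. Induction on $k$ proves Theorem \ref{thmB}.\qed

\appendix
\section{A bounded solution of the Riccati equation}
The following construction is that of Hopf and Green \cite{Gr}.

\begin{lemma}\label{riccati}
Suppose that $\kappa_z$ is bounded with all its derivatives and that \eqref{index} holds. Then $\Sigma'+\Sigma^2+\kappa=-c_0I$ has a symmetric solution on $\RR$ which is bounded with all its derivatives.
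\end{lemma}

\begin{proof}
For $L>0$ let the matrix $\mathsf J$ solve $\mathsf J''+(\kappa+c_0I)\mathsf J=0$ with $\mathsf J(-L)=0$ and $\mathsf J'(-L)=I$. Suppose that $\mathsf J(z_1)\xi_0=0$ for some $z_1>-L$. Extend $\xi=\mathsf J\xi_0$ by zero outside $[-L,z_1]$. Then $\xi\in H^1$ and $\int(|\xi'|^2-\kappa(\xi,\xi))=c_0\int|\xi|^2$. By \eqref{index} and density, $\xi=0$, so $\xi_0=0$.

Thus $\Sigma_L=\mathsf J'\mathsf J^{-1}$ solves the Riccati equation on $(-L,\infty)$. It is symmetric because the Wronskian $\mathsf J^T\mathsf J'-(\mathsf J')^T\mathsf J$ vanishes. Choose $k>0$ such that $k^2$ bounds the operator norm of $\kappa+c_0I$. For a unit vector $e$, the function $\psi=\Sigma_Le\cdot e$ satisfies $\psi'\leq k^2-\psi^2$. By comparison, $\psi\leq k\coth k(z+L)$. Also $\psi\geq-k$, since otherwise $\psi$ would tend to $-\infty$ at a finite value of $z$. By the Arzel\`a--Ascoli theorem, a subsequence of $\Sigma_L$ converges locally uniformly, as $L\to\infty$, to a solution on $\RR$ of norm at most $k$. The equation then bounds its derivatives.
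\end{proof}

\end{document}
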